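\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,dsfont}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\argmin}{\mathop{\mathrm{argmin}}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\one{\mathds{1}}
\def\htheta{\hat{\theta}}
\def\beps{\bar{\epsilon}}
\def\BV{\mathrm{BV}}
\def\DFS{\mathrm{DFS}}
\def\Dc{\nabla_{\mathrm{1d}}}

\title{The Fused Lasso over General Graphs:\\ A Short Proof of the $n^{-2/3}$ Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Madrid Padilla, Sharpnack, Scott and Tibshirani showed that the fused lasso
over any connected graph with $n$ nodes estimates a signal of total variation
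$t$ with mean squared error of order $t^{2/3}n^{-2/3}$. They obtained the same
rate for the 1d fused lasso run along a depth-first search (DFS) ordering of the
nodes. Their proofs rest on metric entropy and empirical process theory, and the
more elementary arguments that we know of lose logarithmic factors. We give a
short, self-contained proof of both results with no such loss. It bounds the
noise on each level set of the error by the size of the set's boundary plus a
sum of node weights. Each weight has an exponential tail, because a random walk
with negative drift rarely climbs high. The resulting bound holds in
expectation, for every value of the tuning parameter, with explicit constants.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a connected undirected graph on $V=\{1,\ldots,n\}$. We observe
\begin{equation}
\label{eq:model}
y_i=\theta_{0,i}+\epsilon_i,\quad i=1,\ldots,n,
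\end{equation}
and wish to recover $\theta_0\in\R^n$. The {\it fused lasso}, or {\it total
variation denoising}, estimator \citep{rudin,tibs} with tuning parameter
$\lambda>0$ is
\begin{equation}
\label{eq:fl}
\htheta_G=\argmin_{\theta\in\R^n}\;\frac12\|y-\theta\|_2^2
+\lambda\|\nabla_G\theta\|_1,
\quad\text{where}\quad
\|\nabla_G\theta\|_1=\sum_{\{i,j\}\in E}|\theta_i-\theta_j|.
\end{equation}
\citet{dfs} introduced a cheaper variant, the {\it DFS fused lasso}
$\htheta_{\DFS}$, in which $G$ is replaced by the chain that lists the nodes in
depth-first order. Their main result (Theorems 2 and 3 there) is that if
$\|\nabla_G\theta_0\|_1\le t$ and $\lambda\asymp t^{-1/3}n^{1/3}$, then both
estimators have mean squared error (MSE) $O_\P(t^{2/3}n^{-2/3})$, whatever the
graph. Their reduction from $G$ to a chain is easy. The difficulty lies in
controlling the noise on the chain, for which they cite earlier work. Here we
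replace that work by two short lemmas.

\subsection{Summary of results}

Suppose that the errors are independent and sub-Gaussian with parameter $\nu$,
and that $\|\nabla_G\theta_0\|_1\le t$. We prove the following.
\begin{enumerate}
\item For every connected graph and every $\lambda>0$,
\[
\frac1n\,\E\|\htheta_G-\theta_0\|_2^2\le
\frac{\nu^2}{n}+\frac{4\lambda t}{n}+\frac{32\nu^4}{\lambda^2}.
\]
\item The DFS fused lasso satisfies the same bound with $2t$ in place of $t$.
\end{enumerate}
When $\lambda\asymp t^{-1/3}n^{1/3}$, the last two terms are of order
$t^{2/3}n^{-2/3}$. The first term is the cost of estimating the overall mean of
$\theta_0$. It is left implicit in \citet{dfs}, matters only when
$t\ll n^{-1/2}$, and cannot be removed in that range (Section \ref{sec:graph}).

The one probabilistic tool in the proof is the maximal inequality for a
nonnegative supermartingale. There are no covering numbers, no chaining or
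peeling, no decomposition into scales, and no approximation of $\theta_0$ by a
simpler signal.

\subsection{Assumptions and notation}

We assume that $\epsilon_1,\ldots,\epsilon_n$ are independent with mean zero,
and that for some $\nu>0$,
\begin{equation}
\label{eq:subg}
\E\exp(u\epsilon_i)\le\exp(\nu^2u^2/2),
\quad\text{for all } u\in\R \text{ and } i=1,\ldots,n.
\end{equation}
\citet{dfs} assume i.i.d.\ mean zero errors with
$\P(|\epsilon_i|>z)\le M\exp(-z^2/(2\sigma^2))$. This is well known to imply
\eqref{eq:subg}, and Appendix \ref{app:subg} records the calculation. The mean
$\beps$ of the errors satisfies $\E\beps^2\le\nu^2/n$.

We write $\|x\|_n^2=\|x\|_2^2/n$ and
$\BV_G(t)=\{\theta\in\R^n:\|\nabla_G\theta\|_1\le t\}$ for $t>0$. Total
variation along the chain $1,\ldots,n$ is
$\|\Dc x\|_1=\sum_{i=1}^{n-1}|x_{i+1}-x_i|$. For $A\subseteq V$, we let $\one_A$
be its indicator vector and $x(A)=\sum_{i\in A}x_i$, and we set $\one=\one_V$.
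An {\it interval} is a nonempty set of consecutive integers in $V$. Finally,
$z_+=\max\{z,0\}$ and $z_-=(-z)_+$.

\subsection{Related work}

\paragraph{Entropy arguments.}
The rate on a chain is due to \citet{mvdg}. \citet{dfs} apply their result to
$\htheta_{\DFS}$, and for $\htheta_G$ they apply Lemma 9, Theorem 10, Lemma 11
and Corollary 12 of \citet{wang}. Both routes need the metric entropy of a
bounded variation class, together with a chaining bound for a weighted
empirical process. The later analysis of the chain by \citet{glcs} goes through
Dudley's entropy integral.

\paragraph{Projection and pointwise arguments.}
The projection method of \citet{dhl}, developed for graphs by \citet{ovdg},
avoids entropy and recovers the rate up to logarithmic factors. The work closest
to ours is the pointwise analysis on a chain by \citet{zhang19}, \citet{zc} and
\citet{minmax}. Maxima of penalized noise averages over the intervals containing
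a given node, like our weights \eqref{eq:r}, appear in that analysis, and
\citet{zc} split the interval at the node, as we do. They bound the two halves
by a law of the iterated logarithm, and the global bounds derived from these
pointwise results again carry logarithmic factors. \citet{cg} extend the
pointwise formula of \citet{minmax} to all graphs, and \citet{zhang26} uses
level sets to study piecewise constant signals on 2d grids. For isotonic
regression, \citet{zhang02} obtained the $n^{-2/3}$ rate without logarithms from
interval averages and martingale inequalities.

\paragraph{Ingredients.}
The DFS lemma is from \citet{dfs}, and its proof is the doubled-tree argument
familiar from the traveling salesman problem \citep{rsl}. We also use the coarea
formula (\citealp{fr}; see \citealp{cd} for graphs), the usual basic inequality
for penalized least squares, and the inequality of \citet{ville}, applied as in
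Lundberg's bound on ruin probabilities. Our term $32\nu^4/\lambda^2$ has the
same scaling as the energy of a taut string in a tube around Brownian motion
\citep{ls}. What we add is Lemma \ref{lem:noise}, which brings the interval
maxima into the basic inequality, and the observation that a single
supermartingale bounds each of them with no logarithmic loss.

\subsection{Outline}

Section \ref{sec:dfs} recalls the DFS chain. Section \ref{sec:bv} proves the two
lemmas on the noise and then the two MSE bounds. Section \ref{sec:discussion}
discusses the argument and extends it to errors with four moments.

\section{The DFS chain}
\label{sec:dfs}

Run DFS on $G$, from any node and with any rule for choosing edges that does not
depend on the data. Relabel the nodes $1,\ldots,n$ in the order in which they
are first visited. This does not affect our assumptions on the errors, and we
keep these labels from now on.

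\begin{lemma}[\citealp{dfs}]
\label{lem:dfs}
For all $x\in\R^n$, we have $\|\Dc x\|_1\le2\|\nabla_Gx\|_1$.
\end{lemma}

\begin{proof}
The search traces a walk in $G$ that crosses each edge of the search tree twice,
once advancing and once backtracking, and crosses no other edge. By the triangle
inequality, $|x_{i+1}-x_i|$ is at most the variation of $x$ along the part of
the walk between the first visits to $i$ and to $i+1$. These parts do not
overlap in time, so summing over $i$ gives the result.
\end{proof}

Let $C$ be the chain with edges $\{i,i+1\}$, $i=1,\ldots,n-1$. The DFS fused
lasso is $\htheta_{\DFS}=\htheta_C$, the solution of \eqref{eq:fl} over $C$.
Once the ordering is known, it can be computed in $O(n)$ operations
\citep{johnson}.

\section{Analysis for signals of bounded variation}
\label{sec:bv}

\subsection{Two lemmas on the noise}

Fix $\lambda>0$. We will let the penalty absorb $\lambda/2$ of the noise on each
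interval, and share any excess equally among the nodes of that interval. The
largest share that node $i$ can receive is
\begin{equation}
\label{eq:r}
r_i=\max_{\text{intervals } I\ni i}\;
\frac{\big(|\epsilon(I)|-\lambda/2\big)_+}{|I|}.
\end{equation}
Our first lemma is deterministic. It says that these weights, although defined
through intervals, control the noise in every direction orthogonal to $\one$.

\begin{lemma}
\label{lem:noise}
For all $x\in\R^n$ with $\one^\top x=0$,
\[
\epsilon^\top x\le\frac{\lambda}{2}\|\Dc x\|_1+\sum_{i=1}^n r_i|x_i|.
\]
\end{lemma}

\begin{proof}
If $I$ is an interval, then $r_i\ge(|\epsilon(I)|-\lambda/2)/|I|$ for each
$i\in I$, and summing gives $|\epsilon(I)|\le\lambda/2+r(I)$. Now let
$A\subsetneq V$, and write $A$ as the disjoint union of its maximal intervals.
Each of these has a chain edge joining it to $V\setminus A$, so there are at
most $\|\Dc\one_A\|_1$ of them. Hence
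\begin{equation}
\label{eq:sets}
|\epsilon(A)|\le\frac{\lambda}{2}\|\Dc\one_A\|_1+r(A).
\end{equation}
For $u>0$, let $A_u=\{i:x_i>u\}$ and $B_u=\{i:x_i<-u\}$. Neither set is all of
$V$, because $\one^\top x=0$. Since $(x_i)_+=\int_0^\infty 1\{i\in A_u\}\,du$
and $(x_i)_-=\int_0^\infty 1\{i\in B_u\}\,du$, we have
\begin{align*}
\epsilon^\top x&=\int_0^\infty\big(\epsilon(A_u)-\epsilon(B_u)\big)\,du,\\
\sum_{i=1}^n r_i|x_i|&=\int_0^\infty\big(r(A_u)+r(B_u)\big)\,du,\\
\|\Dc x\|_1&=\int_0^\infty
\big(\|\Dc\one_{A_u}\|_1+\|\Dc\one_{B_u}\|_1\big)\,du.
\end{align*}
The last line is the identity $|a-b|=|a_+-b_+|+|a_--b_-|$, summed over the edges
of the chain. Apply \eqref{eq:sets} to $A_u$ and $B_u$, and integrate over $u$.
\end{proof}

Our second lemma says that each weight has size about $\nu^2/\lambda$, however
long the chain is. We use Ville's inequality: a nonnegative supermartingale
$(Z_k)$ with $Z_0=1$ satisfies $\P(\max_kZ_k\ge c)\le1/c$ for all $c>0$. (To see
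this, stop it when it first reaches $c$ and apply Markov's inequality.)

\begin{lemma}
\label{lem:ville}
For each $i$, we have $\E r_i^2\le32\nu^4/\lambda^2$.
\end{lemma}

\begin{proof}
Fix $s>0$. If $r_i>s$, then there are an interval $I\ni i$ and a sign
$\delta\in\{-1,1\}$ such that
\[
\sum_{j\in I}(\delta\epsilon_j-s)>\lambda/2.
\]
Either the terms with $j\ge i$ or the terms with $j<i$ add up to more than
$\lambda/4$. So one of four random walks exceeds $\lambda/4$. These walks start
at zero and have steps $\delta\epsilon_j-s$, for either sign $\delta$, taken
either in the order $j=i,i+1,\ldots,n$ or in the order $j=i-1,i-2,\ldots,1$.

Let $(W_k)$ be one of them, and set $u=2s/\nu^2$. By \eqref{eq:subg},
\[
\E\exp\big(u(\delta\epsilon_j-s)\big)\le\exp(\nu^2u^2/2-us)=1,
\]
so $\exp(uW_k)$ is a supermartingale. Ville's inequality gives
$\P(\max_kW_k>\lambda/4)\le\exp(-u\lambda/4)$. Therefore
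$\P(r_i>s)\le4\exp(-\lambda s/(2\nu^2))$, and
\[
\E r_i^2\le\int_0^\infty 8s\exp\Big(-\frac{\lambda s}{2\nu^2}\Big)\,ds
=\frac{32\nu^4}{\lambda^2}.\qedhere
\]
\end{proof}

\subsection{The graph fused lasso}
\label{sec:graph}

Let $\theta_0\in\BV_G(t)$, and put $x=\htheta_G-\theta_0-\beps\one$. The penalty
in \eqref{eq:fl} is unchanged by adding a multiple of $\one$, so $\htheta_G$ has
the same mean as $y$. Thus $\one^\top x=0$, and
\begin{equation}
\label{eq:pyth}
\|\htheta_G-\theta_0\|_n^2=\beps^2+\|x\|_n^2.
\end{equation}
The first-order condition for \eqref{eq:fl} says that, for all $\theta\in\R^n$,
\[
(y-\htheta_G)^\top(\theta-\htheta_G)\le
\lambda\|\nabla_G\theta\|_1-\lambda\|\nabla_G\htheta_G\|_1.
\]
Take $\theta=\theta_0+\beps\one$. Then $\theta-\htheta_G=-x$ and
$y-\htheta_G=\epsilon-\beps\one-x$, so the left side equals
$\|x\|_2^2-\epsilon^\top x$. Hence
\begin{align*}
\|x\|_2^2
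&\le\epsilon^\top x+\lambda\|\nabla_G\theta_0\|_1
-\lambda\|\nabla_G\htheta_G\|_1\\
&\le\sum_{i=1}^n r_i|x_i|+\lambda\|\nabla_Gx\|_1
+\lambda\|\nabla_G\theta_0\|_1-\lambda\|\nabla_G\htheta_G\|_1\\
&\le\tfrac12\|r\|_2^2+\tfrac12\|x\|_2^2+2\lambda t.
\end{align*}
The second line uses Lemmas \ref{lem:noise} and \ref{lem:dfs}. The third uses
$r_i|x_i|\le(r_i^2+x_i^2)/2$ and
$\|\nabla_Gx\|_1\le\|\nabla_G\htheta_G\|_1+\|\nabla_G\theta_0\|_1$. Rearranging,
\begin{equation}
\label{eq:det}
\|x\|_2^2\le4\lambda t+\|r\|_2^2.
\end{equation}
We take expectations and apply Lemma \ref{lem:ville}. Together with
\eqref{eq:pyth}, and Markov's inequality for the statement in probability, this
proves the following.

\begin{theorem}
\label{thm:graph}
In the model \eqref{eq:model}, let the errors be independent and satisfy
\eqref{eq:subg}, and let $\theta_0\in\BV_G(t)$ for a connected graph $G$. Then,
for every $\lambda>0$,
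\begin{equation}
\label{eq:graph}
\E\|\htheta_G-\theta_0\|_n^2\le
\frac{\nu^2}{n}+\frac{4\lambda t}{n}+\frac{32\nu^4}{\lambda^2}.
\end{equation}
If $\nu$ is fixed and $\lambda\asymp t^{-1/3}n^{1/3}$, then
\begin{equation}
\label{eq:rate}
\|\htheta_G-\theta_0\|_n^2=\beps^2+O_\P(t^{2/3}n^{-2/3}).
\end{equation}
In particular, the MSE is $O_\P(t^{2/3}n^{-2/3})$ whenever $t\sqrt n$ is bounded
away from zero.
\end{theorem}

For example, $\lambda=2(\nu^4n/t)^{1/3}$ makes the right side of
\eqref{eq:graph} equal to $\nu^2/n+16(\nu^2t/n)^{2/3}$.

Theorem 3 of \citet{dfs} is stated without the term $\beps^2$ and without a
condition on $t$, but one of the two is needed. By \eqref{eq:pyth}, the MSE is
always at least $\beps^2$. For i.i.d.\ errors of positive variance, $n\beps^2$
converges in law to a positive multiple of $\chi^2_1$, whereas
$n\cdot t^{2/3}n^{-2/3}\to0$ along any sequence with $t\sqrt n\to0$. So Theorem
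\ref{thm:graph} gives their statement in every regime in which it is true. The
same remark applies to their Theorem 2, to which we now turn.

\subsection{The DFS fused lasso}

The chain $C$ is itself a connected graph, and Lemma \ref{lem:dfs} shows that
$\BV_G(t)\subseteq\BV_C(2t)$. Applying Theorem \ref{thm:graph} to $C$ therefore
gives the second result.

\begin{theorem}
\label{thm:dfs}
Under the assumptions of Theorem \ref{thm:graph}, for any DFS ordering of $G$
and every $\lambda>0$,
\begin{equation}
\label{eq:dfsbound}
\E\|\htheta_{\DFS}-\theta_0\|_n^2\le
\frac{\nu^2}{n}+\frac{8\lambda t}{n}+\frac{32\nu^4}{\lambda^2}.
\end{equation}
If $\nu$ is fixed and $\lambda\asymp t^{-1/3}n^{1/3}$, then \eqref{eq:rate}
holds with $\htheta_{\DFS}$ in place of $\htheta_G$.
\end{theorem}

By convexity, \eqref{eq:dfsbound} also holds for the average of the fits from
any number of DFS orderings.

\section{Discussion}
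\label{sec:discussion}

Two features of the proof keep logarithms out. First, \eqref{eq:det} involves
only the sum of the $r_i^2$. We never take a maximum over nodes, and the
dependence among the weights is irrelevant. Second, the threshold
$\lambda/2+s|I|$ for $|\epsilon(I)|$ is linear in the length of $I$, so one
supermartingale handles all lengths at once.

\subsection{Errors with four moments}

The sub-Gaussian assumption entered only through Lemma \ref{lem:ville} and the
bound on $\E\beps^2$. To treat other errors, it is enough to redo a calculation
about one random walk. The next result, which is not needed above, is proved in
Appendix \ref{app:four}.

\begin{proposition}
\label{prop:four}
Let the errors be independent with mean zero and $\E\epsilon_i^4\le\kappa^4$.
Then $\E r_i^2\le K\kappa^4/\lambda^2$ for an absolute constant $K$.
Consequently, Theorems \ref{thm:graph} and \ref{thm:dfs} hold with $\kappa$ in
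place of $\nu$ and $K$ in place of $32$.
\end{proposition}

For comparison, the bound of \citet{variance} for such errors on a general graph
carries logarithmic factors, and a factor that grows with the size of the
largest error.

\subsection{Other results}

\citet{dfs} also prove minimax lower bounds over trees, and upper bounds for
signals with few nonzero edge differences. Those results have separate proofs,
and we have not revisited them.

\appendix

\section{Supplementary proofs}

\subsection{From a tail bound to \eqref{eq:subg}}
\label{app:subg}

Let $\xi$ have mean zero and satisfy
$\P(|\xi|>z)\le M\exp(-z^2/(2\sigma^2))$ for all $z\ge0$, where we may assume
$M\ge1$. Integrating the tail gives $\E\xi^{2k}\le M(2\sigma^2)^kk!$. Let $\xi'$
be an independent copy. Then $\xi-\xi'$ is symmetric and
$\E(\xi-\xi')^{2k}\le4^k\E\xi^{2k}$. By Jensen's inequality and
$(2k)!\ge2^k(k!)^2$,
\[
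\E e^{u\xi}\le\E e^{u(\xi-\xi')}
\le1+M\sum_{k\ge1}\frac{(4\sigma^2u^2)^k}{k!}\le e^{4M\sigma^2u^2}.
\]
Thus \eqref{eq:subg} holds with $\nu^2=8M\sigma^2$.

\subsection{Proof of Proposition \ref{prop:four}}
\label{app:four}

Let $a=\lambda/4$ and $h(z)=(|z|-a)_+^2$. Splitting each interval at $i$ shows
that $r_i^2$ is at most the larger of two quantities of the form
$\sup_{j\ge1}h(S_j)/j^2$. Here $S_j=\xi_1+\cdots+\xi_j$, and the sequence
$(\xi_j)$ is either $\epsilon_i,\epsilon_{i+1},\ldots$ or
$\epsilon_{i-1},\epsilon_{i-2},\ldots$, continued by zeros.

The derivative $h'$ is Lipschitz, with $h''(z)=2\cdot1\{|z|>a\}$ almost
everywhere. Taylor's formula gives
\[
h(z+\xi)\le h(z)+h'(z)\xi+\xi^2\big(1\{|z|>a/2\}+1\{|\xi|>a/2\}\big).
\]
Apply this with $z=S_{j-1}$ and $\xi=\xi_j$, take expectations, and sum over
$j\le k$. Since $\E S_{j-1}^4\le3k^2\kappa^4$, we have
$\P(|S_{j-1}|>a/2)\le\min\{1,c^2k^2\}$ with $c=7\kappa^2/a^2$. Hence
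\[
\E h(S_k)\le k\kappa^2\min\{1,c^2k^2\}+4k\kappa^4/a^2.
\]
The process $(|S_j|-a)_+$ is a nonnegative submartingale, so Doob's $L^2$
inequality gives $\E\max_{j\le k}h(S_j)\le4\E h(S_k)$. Grouping the indices into
blocks $k/2<j\le k$, with $k$ running over $1,2,4,\ldots$,
\[
\E\sup_{j\ge1}\frac{h(S_j)}{j^2}
\le16\sum_k\Big(\kappa^2\min\Big\{\frac1k,c^2k\Big\}
+\frac{4\kappa^4}{ka^2}\Big)
\le16\Big(4c\kappa^2+\frac{8\kappa^4}{a^2}\Big)=\frac{576\kappa^4}{a^2}.
\]
This proves the bound on $\E r_i^2$. The rest follows from \eqref{eq:pyth},
\eqref{eq:det} and $\E\beps^2\le\kappa^2/n$. \qed

\end{document}
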